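\documentclass[aps,pra,onecolumn,11pt]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Fault-Tolerant Automated Error Correction of Generalized Bell States\\ with Optimal Size and Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-destructive discrimination and automated error correction of $n$-qudit generalized Bell states are made tolerant to any chosen number $t\le n$ of faulty operations, without measurement, post-selection or reliable classical control. The state is restored after an arbitrary error on all its qudits, and $s\le t$ faults in the circuits leave at most $s$ errors. The circuits have $O(n+t\log t)$ gates and depth $O(t+\log n)$. We prove that both bounds are optimal up to constant factors, even for arbitrary two-qudit gates and unlimited ancillas. The lower bounds in $t$ extend to preparing any state of any quantum code that corrects $t$ errors.
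\end{abstract}

\maketitle

\section{Introduction}

Bell states, GHZ states and their qudit versions, together called generalized Bell states (GBS), are resources for teleportation \cite{bennett}, secret sharing \cite{hillery} and syndrome extraction \cite{shor}. A processor that relies on them has to check and repair them with gates that are themselves imperfect.

Gupta \emph{et al.} \cite{gupta} showed how to write the phase and parity of a GBS onto ancillas without disturbing it. Pandey \emph{et al.} \cite{pandey} used this record to undo phase and bit-flip errors with a circuit that is \emph{automated}, meaning free of measurements. Ghosh \emph{et al.} \cite{ghosh} implemented the scheme on the IBM Quantum Experience and gave the explicit algorithm for $n$ qudits. These algorithms assume perfect gates. The last step of Ref.~\cite{ghosh}, for example, aligns each qudit with the preceding one. A single shift on qudit $\lceil n/2\rceil+1$, just after its alignment, is passed to all later qudits and leaves $\lfloor n/2\rfloor$ errors.

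Fault tolerance requires that $s$ faults cause at most $s$ errors, for every $s$ up to some $t$. For GHZ states this is well understood when measurements are available. Prabhu and Reichardt \cite{prabhu} tolerate one fault using flag measurements and feed-forward. Post-selection handles more faults \cite{rodatz,peham}, and Khesin \emph{et al.} \cite{khesin} recently reached every $t$ with $O(n)$ gates in constant depth by discarding runs in which a check fails. Without measurements, there are gadgets for one fault \cite{pazsilva,heussen}, concatenated schemes whose overhead is polynomial in $t$ \cite{aharonov,butt,veroni}, and distance-preserving encoders for the surface code \cite{colmenarez}. To our knowledge, the cost of automated fault tolerance for general $t$ has not been determined.

Here we determine it. For fixed qudit dimension, $n\ge3$ and $1\le t\le n$, the automated discrimination, correction and preparation of a GBS each cost
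\begin{equation}
\Theta(n+t\log t)\ \text{gates}\qquad\text{and}\qquad \Theta(t+\log n)\ \text{depth},
\end{equation}
and one circuit attains both values. Thus $n/\log n$ faults can be tolerated with the $O(n)$ gate count of Ref.~\cite{ghosh}, which tolerates none. Tolerating every number of faults takes $\Theta(n\log n)$ gates and depth $\Theta(n)$, so no automated circuit can match the post-selected costs of Ref.~\cite{khesin}.

Both directions adapt ideas from Byzantine agreement. The construction combines the recursive phase-king method \cite{berman,coan} with majority voting on expanders \cite{neumann,pippenger,dwork}, arranged so that the votes preserve coherence. The depth bound is an operator version of the classical lower bound on rounds of agreement \cite{fischer,aguilera}. The gate bound adds Belady's eviction rule \cite{belady} and counts wires scale by scale, in the spirit of Valiant \cite{valiant}.

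Sections \ref{secnon} and \ref{secauto} give the discrimination and correction algorithms, and Section \ref{secprep} constructs the ancilla states they need. Section \ref{secopt} proves optimality. Section \ref{secgen} generalizes the lower bounds, and Section \ref{seccon} concludes.

\section{Non-destructive discrimination algorithm}\label{secnon}

\subsection{Definitions}

Fix $d\ge2$ and let $\omega=e^{2\pi i/d}$. Constants in $O(\cdot)$ may depend on $d$. With arithmetic modulo $d$, we use the gates
\begin{equation}
H\ket{j}=\frac1{\sqrt d}\sum_k\omega^{jk}\ket{k},\qquad C_X\ket{j,k}=\ket{j,k+j},\qquad C_Z\ket{j,k}=\omega^{jk}\ket{j,k}.
\end{equation}
Write $\one=(1,\dots,1)$. The GBS with phase $p\in\mathbb Z_d$ and parity $q\in\mathbb Z_d^n$, where $q_1=0$, is
\begin{equation}
\ket{\Psi_{p,q}}=\frac1{\sqrt d}\sum_{j}\omega^{jp}\ket{q+j\one}.
\end{equation}
The GHZ state is $\ket G=\ket{\Psi_{0,0}}$.

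A circuit consists of one- and two-qudit unitaries, with no restriction on which pairs interact, and may use ancillas prepared in $\ket0$. A \emph{location} is an input qudit, a preparation, a gate or an idle step. A \emph{fault} inserts an arbitrary linear operator on the qudits of a location. By linearity, this covers any interaction of the faulty locations with a common environment.

Let $\mathcal B_s(\Psi)$ be the span of the vectors $E\ket\Psi$, where $E$ acts on at most $s$ qudits. A register is \emph{within $s$ errors} of $\Psi$ if the joint state lies in $\mathcal B_s(\Psi)\otimes\mathcal H_{\rm rest}$. For $s=0$ the register is exactly in the state $\ket\Psi$.

Let $\mathcal W_s$ be the span of the basis states $\ket x$ that differ from some constant string $j\one$ in at most $s$ places. Then
\begin{equation}\label{ball}
\mathcal B_s(\Psi_{p,0})\subseteq\mathcal W_s\quad(s\ge0),\qquad \mathcal B_s(G)=\mathcal W_s\quad(s\ge1).
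\end{equation}
The inclusion is immediate. For the equality, let $x$ agree with $j\one$ outside a nonempty set $S$ of at most $s$ places. The operator $\sqrt d\,\ket{x_S}\bra{j\cdots j}$ on $S$ sends $\ket G$ to $\ket x$.

We consider three kinds of circuit, each acting on $n$ data qudits and on ancillas.
\begin{itemize}
\item A \emph{preparation} circuit starts from $\ket{0\cdots0}$, and its target is $\ket G$.
\item A \emph{discrimination} circuit receives an unknown GBS, which is also its target. Without faults it outputs $\ket{\Psi_{p,q}}\ket{R_{p,q}}$, where the ancilla states $\ket{R_{p,q}}$ are mutually orthogonal.
\item A \emph{correction} circuit receives data in an arbitrary state, together with a computational basis state, the \emph{record}, that specifies $(p,q)$. Its target is $\ket{\Psi_{p,q}}$.
\end{itemize}
Such a circuit is \emph{$t$-tolerant} if any $s$ faults, $0\le s\le t$, leave the data within $s$ errors of the target. Fewer errors cannot be guaranteed, because faults may hit the outputs directly. In particular, no circuit can prevent a last single-qudit fault from changing $p$.

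\subsection{Theoretical protocol}

Our record is a pair $(a,b)\in\mathbb Z_d^n\times\mathbb Z_d^n$. It is \emph{valid} for $(p,q)$ if
\begin{equation}
a=q+r\one\ \text{ for some } r,\qquad \sum_i b_i=p .
\end{equation}
It is \emph{$s$-close} if it can be made valid by changing $(a_i,b_i)$ for at most $s$ indices $i$.

Prepare two blocks $A$ and $B$ in the state $\ket G$, using the $t$-tolerant circuit of Section \ref{secprep}. They are coupled to the data by Steane's method \cite{steane}, which Batin \emph{et al.} \cite{batin} have also used to discriminate qubit GHZ states.

\begin{itemize}
\item \textbf{Phase checking:} For each $i$, apply $C_X^\dagger$ from $B_i$ to data qudit $i$, and then $H^\dagger$ to $B_i$. Shifting all data qudits by $-k$ multiplies $\ket{\Psi_{p,q}}$ by $\omega^{kp}$. The data are therefore unchanged, while
\begin{equation}
\ket G_B\ \longmapsto\ \frac1{\sqrt d}\sum_k\omega^{kp}\ket{k\one}\ \longmapsto\ d^{-(n-1)/2}\sum_{b_1+\dots+b_n=p}\ket b .
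\end{equation}
\item \textbf{Parity checking:} For each $i$, apply $C_X$ from data qudit $i$ to $A_i$. This gives
\begin{equation}
\frac1d\sum_{j,k}\omega^{jp}\ket{q+j\one}\ket{q+(j+k)\one}_A=\ket{\Psi_{p,q}}\otimes\frac1{\sqrt d}\sum_r\ket{q+r\one}_A .
\end{equation}
\end{itemize}
The two blocks now hold a superposition of valid records. Different labels $(p,q)$ have disjoint sets of valid records, so these superpositions are orthogonal.

\subsection{Verification with faulty gates}\label{vernon}

Let \emph{column} $i$ consist of the $i$-th qudit of the data and of each block. Once the blocks are prepared, every location lies in one column, so an error cannot leave its column.

Suppose there are $s_1\le t$ faults. A block whose preparation suffers $f$ of them is within $f$ errors of $G$, and each remaining fault touches one column. The output is thus a sum of terms in each of which an operator on at most $s_1$ columns acts on the fault-free output, tensored with some state of the other ancillas. It follows that the data are within $s_1$ errors of $\Psi_{p,q}$, and that every record occurring in the output is $s_1$-close.

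\section{Automated error correction algorithm}\label{secauto}

\subsection{Theoretical protocol}

The GBS form a basis. A circuit that corrects all phase flips and shifts must therefore send every data state to $\ket{\Psi_{p,q}}$ and move the old state into the ancillas. We do this explicitly. Prepare a third block $C$ in $\ket G$, again by Section \ref{secprep}, and apply the following steps in every column.

\begin{itemize}
\item \textbf{Step 1:} Phase restoration. Apply $C_Z$ to $B_i$ and $C_i$.
\item \textbf{Step 2:} Parity restoration. Apply $C_X$ from $A_i$ to $C_i$.
\item \textbf{Step 3:} Error removal. Swap $C_i$ with data qudit $i$.
\end{itemize}
For a valid record with $a=q+r\one$, the first two steps give
\begin{equation}
\ket G_C\ \longmapsto\ \frac1{\sqrt d}\sum_j\omega^{jp}\ket{j\one}\ \longmapsto\ \frac1{\sqrt d}\sum_j\omega^{jp}\ket{q+(j+r)\one}=\omega^{-rp}\ket{\Psi_{p,q}}.
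\end{equation}
Step 3 places this state in the data register.

\subsection{Verification with faulty gates}

Let the record be $s_1$-close, and let the correction circuit suffer $s_2\le t$ faults. The record is obtained from a valid one by an operator on at most $s_1$ columns. As in Section \ref{vernon}, the output is a sum of terms in each of which an operator on at most $s_1+s_2$ columns acts on the fault-free output for that valid record. Hence the data are within $s_1+s_2$ errors of $\Psi_{p,q}$, whatever their input state was.

By linearity, the same holds for a superposition of $s_1$-close records, even if it is entangled with the data. A fault on the stored record spoils at most one more column. Apart from the three preparations, the two algorithms use $5n$ two-qudit gates in constant depth. Together with Theorem \ref{thprep} below, this proves our first result.

\begin{theorem}\label{thmain}
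For $1\le t\le n$, the discrimination and correction circuits above are $t$-tolerant. They have $O(n+t\log t)$ gates and ancillas, and depth $O(t+\log n)$. Moreover, suppose that an unknown GBS is discriminated, then subjected to an arbitrary operation on all $n$ data qudits, and then corrected. If the two circuits and the stored record suffer $s\le t$ faults in total, the final data are within $s$ errors of the original state.
\end{theorem}

\section{Preparation of the GHZ ancilla}\label{secprep}

We prepare $\ket G$ by copying the value $j$ of one qudit, which starts in $H\ket0$. An early fault can divide the copies into two large groups, so the copies must be brought to agreement. When there is no fault, this must leave no trace of $j$ in any ancilla.

\subsection{Coherent voting}

A \emph{voting network} is a directed acyclic graph whose degrees are bounded by a constant, with one source node and $n$ output edges. The source sends a value $j\in\mathbb Z_d$ along its edges. Every other node computes a function $h$ of its incoming values and sends the result along all its outgoing edges. Each such function must satisfy
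\begin{equation}\label{unanimous}
h(j,\dots,j)=j\qquad\text{for all } j.
\end{equation}
A faulty node sends arbitrary values, which may differ from edge to edge. The source may also be faulty. The network is $t$-tolerant if, with any $s\le t$ faulty nodes, its output differs from some constant string in at most $s$ places.

\begin{lemma}\label{lift}
A $t$-tolerant voting network with $N$ nodes and depth $T$ yields a $t$-tolerant preparation circuit with $O(N)$ gates and qudits, and depth $O(T)$.
\end{lemma}

\begin{proof}
Delete the nodes from which no output can be reached, so that every node has an outgoing edge. Give each edge a qudit. The source prepares $d^{-1/2}\sum_j\ket{j\cdots j}$ on its edges. Any other node acts on its incoming and outgoing edges as
\begin{equation}\label{node}
\ket{x_1,\dots,x_l}\ket{0,\dots,0}\longmapsto\ket{x_1-h(x),\dots,x_l-h(x)}\ket{h(x),\dots,h(x)} .
\end{equation}
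To do so, it adds $h(x)$ to one outgoing qudit, copies that qudit to the other outgoing ones, and subtracts it from each incoming one. This is a unitary on boundedly many qudits, so it is an exact product of $O(1)$ two-qudit gates \cite{brylinski}.

Without faults, Eq.~\eqref{unanimous} shows that in the branch $j$ every node receives and sends only $j$. By Eq.~\eqref{node} all internal edges end in $\ket0$, and the outputs hold exactly $\ket G$.

Now let there be $s$ faults, $1\le s\le t$. Charge each gate to its node. Charge any other location on an edge to the sending node if the receiving node has not yet started, and to the receiving node otherwise. At most $s$ nodes are charged with a fault, and each of them applies some linear operator to its own edges. Expand the state in the computational basis after every node. Each term follows a run of the classical network in which only those nodes are faulty. The output therefore lies in $\mathcal W_s\otimes\mathcal H_{\rm rest}$, and Eq.~\eqref{ball} completes the proof.
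\end{proof}

\subsection{Voting layers}

We use the following standard fact \cite{hoory,dinur}. There is a constant $D$ such that, for every $m$, one can efficiently construct a $D$-regular multigraph on $m$ vertices, with loops allowed, whose normalized adjacency matrix $M$ satisfies $\|M-J/m\|\le2^{-8}$. Here $J$ is the all-ones matrix. Such graphs are fixed powers of constant-degree expanders.

For a vertex set $S$, let $\mu_i(S)$ be the fraction of the edges at $i$ that lead into $S$. Applying $M-J/m$ to the indicator vector of $S$ gives $\sum_i(\mu_i(S)-|S|/m)^2\le2^{-16}|S|$. Say that $i$ \emph{oversamples} $S$ if $\mu_i(S)\ge|S|/m+1/32$. Then
\begin{equation}\label{sample}
\#\{i:\ i\text{ oversamples }S\}\le|S|/64 .
\end{equation}

Fix a run of the network. For a layer $Y$ of $m$ nodes, let $\delta_v(Y)$ be the number of its nodes that are faulty or send a value other than $v$. Let $f(Y)$ be the number of its faulty nodes. The value $v$ \emph{dominates} $Y$ if $\delta_v(Y)\le3m/8$. At most one value can dominate a layer. We identify $Y$ with the vertices of the graph above and attach two kinds of layer to it.

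\subsubsection{Majority layer}

A majority layer $Y'$ has $m/2$, $m$ or $2m$ nodes. Each node is assigned a vertex $i$, with no vertex used more than twice, and reads the $D$ neighbors of $i$ in $Y$. It sends the value carried by more than half of these edges, or its first input if there is no such value. We claim that
\begin{equation}\label{maj}
v\text{ dominates }Y\quad\Longrightarrow\quad\delta_v(Y')\le\delta_v(Y)/32+f(Y').
\end{equation}
Let $S$ be the set counted by $\delta_v(Y)$. A non-faulty node that does not send $v$ has $\mu_i(S)\ge1/2$, so its vertex oversamples $S$. By Eq.~\eqref{sample} there are at most $2|S|/64$ such nodes.

\subsubsection{Update layer}

An update layer $Y'$ has $m$ nodes and takes advice from another layer $K$ of $m$ nodes. Node $i$ reads the $D$ neighbors of $i$ in $Y$. If more than $3/4$ of these edges carry the same value, it sends that value. Otherwise it sends the value received from node $i$ of $K$.

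First, an existing agreement survives any advice:
\begin{equation}\label{keep}
\delta_v(Y)\le m/8\quad\Longrightarrow\quad\delta_v(Y')\le\delta_v(Y)/64+f(Y').
\end{equation}
Indeed, with $S$ as before, a non-faulty node that does not send $v$ has $\mu_i(S)\ge1/4$ and oversamples $S$.

Second, good advice creates agreement. If $f(Y)\le m/16$ and no value other than $v$ dominates $Y$, then
\begin{equation}\label{create}
\delta_v(Y')\le m/64+\delta_v(K)+f(Y').
\end{equation}
To see this, partition $Y$ into its faulty set $F$ and the sets $S_u$ of non-faulty nodes sending $u$. By Eq.~\eqref{sample}, at most $m/64$ vertices oversample one of these parts. Suppose that any other vertex $i$ sees $u$ on more than $3/4$ of its edges. Then
\[
\frac34<\mu_i(S_u)+\mu_i(F)<\frac{|S_u|}m+\frac1{16}+\frac2{32}.
\]
Thus $|S_u|>5m/8$, so $u$ dominates $Y$ and $u=v$. Each such node, if it is not faulty, sends either $v$ or its advice. This proves Eq.~\eqref{create}.

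\subsection{Recursive agreement}

Let $m_k=64\cdot2^k$. The \emph{committee} $\mathcal K_k$ reads a layer of $m_k$ nodes, which is not counted as part of it, and ends in a layer of $m_k$ nodes.

The committee $\mathcal K_0$ has one node that applies the majority rule to all 64 inputs, followed by 64 nodes that copy its value. For $k\ge1$, put $m=m_{k-1}$. Then $\mathcal K_k$ consists of the following parts.
\begin{enumerate}
\item A majority layer $Y_0$ of width $m$ reads the input.
\item For $r=1,2$ in turn, a new copy of $\mathcal K_{k-1}$ reads $Y_{r-1}$ and ends in a layer $K_r$. An update layer $Y_r$ then reads $Y_{r-1}$ with advice $K_r$.
\item A majority layer of width $2m$ reads $Y_2$ and forms the output.
\end{enumerate}

\begin{lemma}\label{committee}
If fewer than $2^k$ nodes of $\mathcal K_k$ are faulty, its output layer has $\delta_v\le m_k/16$ for some $v$. If a value dominates the input layer, then $v$ can be taken to be that value.
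\end{lemma}

\begin{proof}
For $k=0$ no node is faulty and both claims are clear. Let $k\ge1$. Every layer of $\mathcal K_k$ has fewer than $2^k=m/32$ faulty nodes. Call $Y_r$ \emph{settled on $v$} if $\delta_v(Y_r)\le m/8$.

If $Y_{r-1}$ is settled on $v$, then so is $Y_r$, because Eq.~\eqref{keep} gives $\delta_v(Y_r)\le m/512+m/32$. If $Y_2$ is settled on $v$, then Eq.~\eqref{maj} shows that the output has $\delta_v\le m/256+m/32\le m_k/16$. It is therefore enough to find one settled layer.

If $v$ dominates the input, Eq.~\eqref{maj} gives $\delta_v(Y_0)\le 3m/128+m/32<m/8$. So $Y_0$ is settled on $v$, which proves the second claim.

In any case, one of the two copies of $\mathcal K_{k-1}$, say copy $r$, has fewer than $2^{k-1}$ faulty nodes. By induction there is a $v$ such that $\delta_v(K_r)\le m/16$ and no other value dominates $Y_{r-1}$. Equation \eqref{create} gives
\[
\delta_v(Y_r)\le\frac m{64}+\frac m{16}+\frac m{32}<\frac m8 ,
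\]
so $Y_r$ is settled on $v$.
\end{proof}

All degrees in $\mathcal K_k$ are bounded independently of $k$. Its number of nodes and its depth obey $N_k=2N_{k-1}+5m_{k-1}$ and $T_k=2T_{k-1}+4$, with $N_0=65$ and $T_0=2$. Hence
\begin{equation}\label{cost}
N_k=(65+160k)\,2^k,\qquad T_k=6\cdot2^k-4 .
\end{equation}

\subsection{Preparation algorithm}

Choose $k\ge1$ with $t<2^k\le2t$.
\begin{itemize}
\item \textbf{Step 1:} Copy the source value to $m_k$ nodes along a binary tree.
\item \textbf{Step 2:} Apply the committee $\mathcal K_k$.
\item \textbf{Step 3:} Apply $k$ majority layers of width $m_k$. Then apply majority layers of doubling width until the width is at least $n$. Take one output edge from each of $n$ nodes of the last layer.
\end{itemize}

\begin{theorem}\label{thprep}
For $1\le t\le n$, this network yields a $t$-tolerant preparation circuit with $O(n+t\log t)$ gates and qudits, and depth $O(t+\log n)$.
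\end{theorem}

\begin{proof}
Let $s\le t$ nodes be faulty. Whatever happens in Step 1, Lemma \ref{committee} gives a value $v$ with $\delta_v\le4\cdot2^k$ after Step 2. Let $s_i$ be the number of faulty nodes in the first $i$ layers of Step 3. By induction from Eq.~\eqref{maj}, the $i$-th of these layers has
\begin{equation}
\delta_v\le 32^{-i}\cdot4\cdot2^k+s_i .
\end{equation}
The right side is at most $5\cdot2^k<3m_k/8$, so $v$ dominates the layer and the induction continues. At the last layer $i\ge k$, and the first term is at most $4/16^k<1$. Since $\delta_v$ is an integer, $\delta_v\le s$. The network is thus $t$-tolerant.

The doubling layers have $O(n)$ nodes and depth $O(\log n)$. By Eq.~\eqref{cost}, the rest has $O(k2^k)$ nodes and depth $O(2^k)$. Lemma \ref{lift} now applies.
\end{proof}

\section{Optimality of the algorithms}\label{secopt}

\begin{theorem}\label{thlow}
Let $1\le t<n/2$. Every $t$-tolerant preparation, discrimination or correction circuit has
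\begin{equation}
\text{depth}\ \ge\ \max\{t,\tfrac12\log_2n\},\qquad
\text{two-qudit gates}\ \ge\ \max\{n-1,\tfrac1{12}t\log_2t\}.
\end{equation}
This holds for every $d$, any gates, any number of ancillas and any format of the record.
\end{theorem}

For $n\ge3$ and $n/2\le t\le n$, the theorem applies with $\lfloor(n-1)/2\rfloor\ge t/4$ in place of $t$. Theorems \ref{thmain} and \ref{thprep} are therefore optimal up to constant factors for all $t$. We derive Theorem \ref{thlow} from a statement that does not mention GBS.

\begin{lemma}\label{general}
Let a circuit act on a product state $\ket\phi=\bigotimes_i\ket{\phi_i}$. Suppose that an operator $L$ on its output satisfies two conditions.
\begin{enumerate}
\item[(a)] $[L,E]\ket v=0$ for every single-qudit operator $E$ and every output $\ket v$ produced with fewer than $t$ faults.
\item[(b)] The fault-free output is not an eigenvector of $L$.
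\end{enumerate}
Then the circuit has depth at least $t$ and at least $\frac1{12}t\log_2t$ two-qudit gates.
\end{lemma}

The next three subsections prove the lemma.

\subsection{Critical sets}

List the two-qudit gates as $g_1,\dots,g_N$ in an order compatible with the circuit. Absorb each one-qudit gate into the preceding two-qudit gate on its qudit, or into $\ket\phi$. Time $\tau$ is the moment after $g_\tau$, and time $0$ is the start. Put
\[
L_\tau=(g_N\cdots g_{\tau+1})^\dagger L\,(g_N\cdots g_{\tau+1}).
\]
Let $V_s(\tau)$ be the span of the states at time $\tau$ obtained by inserting at most $s$ single-qudit operators at times up to $\tau$. Each insertion costs at most one fault. An operator on $w$ qudits is a sum of products of $w$ single-qudit operators, so it maps $V_s(\tau)$ into $V_{s+w}(\tau)$.

A set $Q$ of qudits is \emph{$s$-critical} at time $\tau$ if $[L_\tau,E]\ket v\ne0$ for some operator $E$ on $Q$ and some $\ket v\in V_s(\tau)$. Critical sets have four properties.

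\emph{(i) At time $0$ some single qudit is $0$-critical.} Otherwise each projector $P_i=\ket{\phi_i}\bra{\phi_i}$ satisfies $P_iL_0\ket\phi=L_0P_i\ket\phi=L_0\ket\phi$. Then $L_0\ket\phi$ is a multiple of $\ket\phi$, contrary to (b).

\emph{(ii) Let $Q$ be $s$-critical at time $\tau-1$. If $g_\tau$ touches $Q$, add both of its qudits to $Q$. The resulting set is $s$-critical at time $\tau$.} Indeed, it supports $g_\tau Eg_\tau^\dagger$, and
\[
[L_\tau,g_\tau Eg_\tau^\dagger]\,g_\tau\ket v=g_\tau[L_{\tau-1},E]\ket v\neq 0 .
\]
Note that the set grows by at most one qudit.

\emph{(iii) Let $Q$ be $s$-critical with $|Q|=w+1$, and let $e\in Q$. Then $Q\setminus\{e\}$ is $s$-critical or $\{e\}$ is $(s+w)$-critical, at the same time $\tau$.} By linearity we may take $E=E_eE'$, with $E_e$ on $e$ and $E'$ on $Q\setminus\{e\}$. Then
\begin{equation}\label{leibniz}
[L_\tau,E_eE']\ket v=E_e[L_\tau,E']\ket v+[L_\tau,E_e]\,E'\ket v .
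\end{equation}
One of the two terms is nonzero, and $E'\ket v\in V_{s+w}(\tau)$.

\emph{(iv) If $Q$ is $s$-critical at time $N$, then $s+|Q|>t$.} Repeated use of (iii) gives a single qudit that is $(s+|Q|-1)$-critical. By (a), $s+|Q|-1\ge t$.

We now follow a critical set through the circuit, keeping its size at most a chosen \emph{scale} $w\ge1$. Begin with the qudit from (i) and $s=0$, and advance by (ii). Whenever $|Q|$ reaches $w+1$, choose $e\in Q$ whose next gate comes last, where a qudit with no further gate counts as last. If $Q\setminus\{e\}$ is $s$-critical, remove $e$ and keep $s$ unchanged. Otherwise \emph{restart}: replace $Q$ by $\{e\}$ and $s$ by $s+w$, as (iii) permits.

Let $R_w$ be the number of restarts. At time $N$ we have $s=wR_w$ and $|Q|\le w$. Property (iv) gives $w(R_w+1)>t$, and hence
\begin{equation}\label{restarts}
R_w\ge\lfloor t/w\rfloor .
\end{equation}

\subsection{Circuit depth}

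Take $w=1$. Between gates, $Q$ is a single qudit. After a gate touches it, $Q$ becomes one of the two qudits of that gate. The gates that touch $Q$ thus form a chain in which consecutive gates share a qudit. Each restart occurs at a different gate of this chain. By Eq.~\eqref{restarts} the chain has at least $t$ gates, so the depth is at least $t$.

\subsection{Gate count}

Suppose $g_\tau$ acts on a qudit and $g_{\tau'}$ is the next gate on it, with $\tau'=N+1$ if there is none. This stretch of the qudit is a \emph{wire}, and it is \emph{present} at the times $\tau,\dots,\tau'-1$. There are exactly $2N$ wires.

At a restart at scale $w$, every qudit of $Q$ has already been touched by a gate. The qudits of $Q\setminus\{e\}$ therefore lie on $w$ wires, all present at that time. Call these wires a \emph{bundle}.

By the choice of $e$, no wire of the bundle ends later than the wire of $e$. After the restart, $Q$ remains $\{e\}$ until the next gate on $e$. From then on, each member of $Q$ has been touched by that gate or by a later one. So the wires of later bundles begin only after all wires of this bundle have ended. Consequently the bundles of scale $w$ are disjoint, and at any one time at most $w$ of their wires are present.

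Run the procedure separately for each scale $w=1,4,16,\dots$ not exceeding $t$. The wires of a bundle of scale $w$ are present at a common time. The number of them that also belong to bundles of smaller scales is thus at most
\[
\frac w4+\frac w{16}+\dots<\frac w3 .
\]
By Eq.~\eqref{restarts}, each scale contributes at least $\frac23w\lfloor t/w\rfloor\ge t/3$ wires that occur at no smaller scale. There are $\lfloor\log_4t\rfloor+1\ge\frac12\log_2t$ scales, so
\begin{equation}
2N\ge\frac t6\log_2t .
\end{equation}
This completes the proof of Lemma \ref{general}.

\subsection{Application to generalized Bell states}

\begin{proof}[Proof of Theorem \ref{thlow}]
Let $\Pi_j$ project the data onto the strings that differ from $j\one$ in at most $t$ places. These projectors are mutually orthogonal because $2t<n$. Set
\begin{equation}
L=\sum_j\omega^j\Pi_j,\qquad\text{so that}\qquad L\ket{\Psi_{p,0}}=\ket{\Psi_{p+1,0}} .
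\end{equation}
Any $\ket v\in\mathcal W_{t-1}\otimes\mathcal H_{\rm rest}$ is a sum of vectors $\ket{v_j}$ supported within distance $t-1$ of $j\one$. For a single-qudit $E$, the vector $E\ket{v_j}$ is supported within distance $t$ of $j\one$. Hence $LE\ket{v_j}=\omega^jE\ket{v_j}=EL\ket{v_j}$. Condition (a) therefore holds whenever all outputs with fewer than $t$ faults lie in $\mathcal W_{t-1}\otimes\mathcal H_{\rm rest}$.

A preparation circuit has a product input. So does a correction circuit, if we give it the data $\ket{0\cdots0}$ and a record for $(0,0)$. In both cases (a) follows from Eq.~\eqref{ball}. Condition (b) holds because $L\ket G=\ket{\Psi_{1,0}}$ is orthogonal to $\ket G$.

Give a discrimination circuit the product input
\begin{equation}\label{zero}
\ket{0\cdots0}=\frac1{\sqrt d}\sum_p\ket{\Psi_{p,0}} .
\end{equation}
For fixed faults the circuit is linear, so Eq.~\eqref{ball} again gives (a). The fault-free output is $d^{-1/2}\sum_p\ket{\Psi_{p,0}}\ket{R_{p,0}}$. The operator $L$ sends it to an orthogonal unit vector, which gives (b). Lemma \ref{general} now yields the bounds in $t$.

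The bounds in $n$ follow from the usual light-cone argument \cite{bravyi}. In all three cases, measuring the fault-free data would give $j\one$ with $j$ uniformly random, so any two data qudits are correlated. Since the input is a product, their backward light cones intersect. The gates thus connect all $n$ data qudits, which takes at least $n-1$ of them. In depth $T$, the cone of the first data qudit contains at most $2^T$ inputs, and each input reaches at most $2^T$ outputs. Hence $n\le4^T$.
\end{proof}

By Eq.~\eqref{zero}, the input used for correction is a superposition of phase-flipped copies of $\ket G$. The lower bounds thus hold even if the circuit need only repair phase flips of the data, and in particular for the error class of Refs.~\cite{pandey,ghosh}.

\section{Generalization}\label{secgen}

\subsection{Arbitrary quantum codes}

\begin{theorem}
Let $\ket\psi$ be any state of a quantum code of dimension at least two that corrects $t\ge1$ errors. Suppose that a circuit starts from a product state, and that any $s$ faults, $0\le s\le t$, leave its data within $s$ errors of $\psi$. Then it has depth at least $t$ and at least $\frac1{12}t\log_2t$ two-qudit gates.
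\end{theorem}

\begin{proof}
Let $\mathcal C$ be the code. By the Knill--Laflamme conditions \cite{knill}, the span of the vectors $F\ket c$, with $\ket c\in\mathcal C$ and $F$ acting on at most $t$ qudits, can be identified with $\mathcal C\otimes\mathcal S$ so that $F\ket c=\ket c\otimes\ket{\sigma_F}$. Here $\ket{\sigma_F}$ does not depend on $\ket c$.

Choose a unitary $\Lambda$ on $\mathcal C$ with $\Lambda\ket\psi$ orthogonal to $\ket\psi$. Let $L=\Lambda\otimes I$ on this span, and $L=0$ on its orthogonal complement. If $F$ acts on at most $t-1$ data qudits and $E$ on one, then
\[
LEF\ket\psi=EF\Lambda\ket\psi=ELF\ket\psi .
\]
Operators on ancillas also commute with $L$. This gives condition (a) of Lemma \ref{general}, and the choice of $\Lambda$ gives (b).
\end{proof}

\subsection{Measurements with faulty classical control}

Now allow each gate of a fixed circuit to be any channel on a bounded number of qudits. This includes measurements, resets, classical logic on stored outcomes and classically controlled gates. Suppose that all these gates are counted, that a fault may replace any of them by an arbitrary operation, and that no run is discarded.

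Replace each channel by a unitary dilation on $O(1)$ private environment qudits, built from $O(1)$ two-qudit gates. Consider $s$ faults in the new circuit, and expand the environments in the computational basis. In each component, every unaffected gate contributes one of its Kraus operators, and at most $s$ original locations contribute other linear operators. Up to a scalar, this is a branch of the original circuit with at most $s$ faults.

The new circuit is therefore $t$-tolerant if the original one is. The bounds $\Omega(n+t\log t)$ on gates and $\Omega(t+\log n)$ on depth carry over. Measurements alone do not lower the cost when the classical logic that processes them can also fail.

\section{Conclusion}\label{seccon}

Automated discrimination and correction of generalized Bell states have been extended from perfect gates to any number $t$ of faults. The cost is $\Theta(n+t\log t)$ gates and depth $\Theta(t+\log n)$. The lower bounds in $t$ also apply to the measurement-free preparation of every encoded state.

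The results are analytical, and no experiment or simulation is reported. The construction assumes unrestricted connectivity and non-Clifford gates. Its constants are large, mainly because of the expander degree, so it is not meant for present small devices. The lower bounds concern exact tolerance of worst-case faults, and they do not exclude cheaper circuits that succeed with high probability under random noise. Reducing the constants, and finding the corresponding costs on a planar array of qudits, remain open problems.

\end{document}
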